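\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}
\numberwithin{equation}{section}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dens}{dens}

\begin{document}

\title{Crossing arcs of alternating links are short on average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the crossing arcs of a hyperbolic alternating link, one from each twist region of a twist-reduced diagram, have total length at most $17$ times the volume of the link.
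Hence their average length is bounded by a universal constant.
If the checkerboard polyhedron has the combinatorial type of a right-angled ideal polyhedron, then the average is less than $3.5$.
\end{abstract}

\maketitle

\section{Introduction}
The two checkerboard surfaces of a reduced alternating diagram cut the link complement into two topological ideal polyhedra, whose edges are the crossing arcs \cite{MenascoPoly}.
The complement is hyperbolic when the diagram is connected, prime and not that of a $(2,q)$-torus link \cite{Menasco}, and one would like to read its geometry from these polyhedra.
Gan shows that there are only three links for which they are realised as right-angled polyhedra in the complete structure \cite{Gan}.
For all other links the question is how badly they are distorted.
Volumes can be compared in general, by work of Lackenby \cite{LackenbyVol}, of Agol, Storm and Thurston \cite{AST} and of Champanerkar, Kofman and Purcell \cite{CKP}.
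Much less is known about lengths.
Each crossing arc is homotopic to a geodesic \cite{TT}, and it is isotopic to one for two-bridge links \cite[Appendix]{GF} and for some closed braids \cite{Tsvietkova}.
Thistlethwaite conjectured that crossing arcs of alternating knots have universally bounded length, and proposed the bound $\log 8$; see \cite{LPcusp,FKP}.
The closest result we know is due to Lackenby and Purcell \cite{LPcusp}, who find linearly many short geodesic arcs in an alternating knot complement.
These need not be crossing arcs, and they point out that their method does not show crossing arcs to be short.

In this article, we prove that a universal bound holds on average, for knots and for links.
Let $D$ be a reduced, twist-reduced alternating diagram of a hyperbolic link $L$.
The crossing arcs in a twist region $\tau$ are parallel, so they have a common length $\ell(\tau)$, measured between the cusps whose meridians have length $1$.
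We show (Theorem \ref{main}) that
$$\sum_{\tau}\ell(\tau)\leq 17\vol(L) \qquad\text{and}\qquad \frac{1}{\tw(D)}\sum_{\tau}\ell(\tau)<120,$$
where $\tw(D)$ is the number of twist regions.
For knots the first inequality is sharp up to the constant (Corollary \ref{knots}).
If the checkerboard polyhedron has the combinatorial type of a right-angled ideal polyhedron, as it does for the links of \cite{Gan}, then $17$ can be replaced by $3/\pi$ and $120$ by $3.5$ (Theorem \ref{right}).
For comparison, $\log 8\approx 2.08$.
We do not prove a universal bound for each individual arc.

The proof intersects the checkerboard polyhedra with a random geodesic plane and puts the plane in normal form.
The expected combinatorial curvature of the result is bounded by the volume.
On the other hand, a crossing arc of length $\ell$ is cut by a set of planes of measure about $\ell$, and we show that each of these planes is forced to carry some curvature.
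The formulas of integral geometry that we use are classical \cite{Santalo}.
Combinatorial curvature of normal surfaces is due to Casson and Lackenby \cite{LackenbyWord}, and our study of normal discs follows ideas of Menasco \cite{Menasco} and Lackenby \cite{LackenbyVol}.

\subsection{Organization}
Section \ref{definitions} fixes notation for diagrams, polyhedra and random planes.
In Section \ref{proofs}, we first normalise random planes and bound their curvature.
Then we describe the places where a normalised plane has no curvature, and deduce the main theorem.
We finish with the right-angled case and with knots.

\section{Definitions} \label{definitions}
Throughout, $L$ is a hyperbolic link with a reduced alternating diagram $D$, and $S^3-L=\HH^3/\Gamma$.
By \cite{Menasco}, $D$ is connected and prime, and is not the diagram of a $(2,q)$-torus link.
So the boundary of each region of $D$ is a simple closed curve, and two regions share at most one edge.
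If they share one we call them \textit{adjacent}.
No two bigons are adjacent, since otherwise $D$ would be the diagram of the Hopf link.

\begin{Def}
A \textit{twist region} is a maximal string of bigons placed end to end, or a crossing which meets no bigon.
If a twist region has at least two crossings, then two \textit{side regions} meet all of its crossings, and two \textit{end regions} meet one crossing each.
The diagram is \textit{twist-reduced} if every simple closed curve which meets it in exactly two crossings, running between opposite regions at each, bounds a string of bigons on one side.
This can always be arranged by flypes.
\end{Def}

\begin{Def}
For a parabolic fixed point $p$ of $\Gamma$, let $\mu_p^{\pm1}$ be the meridians fixing $p$.
Let $H_p$ be the horoball at $p$ on whose boundary $\mu_p$ translates by distance $1$.
These horoballs have disjoint interiors by Shimizu's lemma.
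A lift of the crossing arc at a crossing $c$ has distinct endpoints $p,q$ \cite[Proposition 2.1]{TT}.
The \textit{length} $\ell(c)$ is the distance from $H_p$ to $H_q$.
It depends only on the twist region $\tau$ of $c$, and we also write $\ell(\tau)$.
\end{Def}

For a knot, the $H_p$ lie inside the lifts of the maximal cusp.
So our upper bounds also hold for lengths measured from the maximal cusp, as in \cite{LPcusp}.

\subsection{Checkerboard decomposition}
We lift the checkerboard decomposition to $\HH^3$.
Lifts of crossing arcs are called \textit{axes}, and the word \textit{edge} is kept for edges of $D$.
The group $\Gamma$ acts freely, with finitely many orbits, on the axes, the faces and the polyhedra.
A face over a region $R$ has one axis over each crossing of $R$.
We use the following standard facts \cite{MenascoPoly,Purcell}.
\begin{itemize}
\item[(P1)] The boundary of a polyhedron is a copy of the projection sphere, in which the crossings are the ideal vertices and the edges are the axes.
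An edge $e$ is an axis over one of its two end crossings, its \textit{marked end}.
This is the end where $e$ goes under for a lift of the top polyhedron, and the end where it goes over for a lift of the bottom one.
\item[(P2)] An axis $\varepsilon$ over $c$ lies in four faces, one over each region at $c$.
It lies in four polyhedra $P_e$, one for each edge $e$ at $c$, and in $P_e$ it is the edge $e$.
\item[(P3)] In $P_e$, the edge opposite to $e$ at $c$ is the axis $\mu\varepsilon$, where $\mu$ is a meridian fixing the ideal vertex $c$ of $P_e$.
If $\varepsilon$ has endpoints $p,q$, then as $e$ goes around $c$ we get $\mu_p,\mu_q,\mu_p^{-1},\mu_q^{-1}$, for suitable choices of signs.
\end{itemize}

After an isotopy, we may assume that each face is a finite union of geodesic triangles with at most one ideal vertex each.
The axes are then piecewise geodesic.
No control on the shape or the number of the triangles is needed.
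Put an ideal vertex $v$ of a polyhedron $P$ at $\infty$, with its horoball at height $1$.
For large $h$ it has a neighbourhood $Q_v\times(h,\infty)$ in $P$, where $Q_v$ is a Euclidean polygon.
Removing these neighbourhoods leaves a compact set $P^h$.

\subsection{Random planes}
In the upper half space model, almost every geodesic plane $\Pi$ is a hemisphere with centre $x+iy$ and radius $r$.
The measure
$$d\Pi=\frac{dx\,dy\,dr}{\pi r^3}$$
is invariant under isometries.
The planes meeting a geodesic segment of length $t$ have measure $t$.
The planes meeting a compact set have finite measure, which tends to $0$ with the diameter of the set.
For a measurable set $A\subset\HH^3$,
\begin{equation}\label{crofton}
\int\area(\Pi\cap A)\,d\Pi=2\vol(A).
\end{equation}
These facts follow by direct integration; see also \cite{Santalo}.
We ignore the null set of planes which pass through a finite or ideal vertex of one of our triangles.

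\begin{Def}
Let $f(X,\Pi)$ be a measurable function, where $X$ runs over the axes, the faces or the polyhedra, and suppose $f(\gamma X,\gamma\Pi)=f(X,\Pi)$ for $\gamma\in\Gamma$.
Its \textit{density} is
$$\dens f=\sum_X\int f(X,\Pi)\,d\Pi,$$
where the sum is over one $X$ from each orbit.
\end{Def}

Suppose that each $X$ sends a mass $g(X,Y,\Pi)$ to each $Y$, where $g$ is $\Gamma$-invariant, and is either non-negative or has $\dens\sum_Y|g|<\infty$.
Then the mass sent and the mass received have the same density.
Indeed both are equal to $\sum_{X,Y}\sum_{\gamma\in\Gamma}\int g(X,\gamma Y,\Pi)\,d\Pi$, with $X$ and $Y$ running over orbit representatives.
This is the usual \textit{mass transport} principle.

\subsection{Normal patterns}
\begin{Def}
A \textit{normal pattern} consists of a finite set of \textit{saddles} on each axis and, for each face, a partition of the saddles on its axes into pairs, called \textit{arcs}.
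The two saddles of an arc must lie on different axes.
In each polyhedron the saddles and arcs form cycles, called \textit{discs}.
We write $|\Delta|$ for the number of saddles of a disc $\Delta$.
\end{Def}

By (P1), a disc is a closed walk without backtracking in the dual graph of $D$.
This graph is simple and bipartite, so $|\Delta|$ is even and at least $4$.
If $|\Delta|=4$ we call $\Delta$ a \textit{square}.
A square passes through four different regions.
It is a \textit{vertex square at $c$} if it crosses the four edges at the crossing $c$.

\begin{Def}
Let $s$ be a saddle on an axis over $c$.
We write $\Delta_e(s)$ for its disc in $P_e$, and $\alpha_R(s)$ for its arc in the face over $R$.
The other end of $\alpha_R(s)$ lies over a crossing $c'\neq c$ of $R$.
Let $e,f$ be the edges of $R$ at $c$.
The arc \textit{runs along $e$} if $c'$ is the other end of $e$.
It is \textit{long} if it runs along neither $e$ nor $f$.
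The saddle $s$ is \textit{flat} if its four discs are squares.
\end{Def}

An arc runs along both $e$ and $f$ exactly when $R$ is a bigon.
Since $D$ is alternating, directing each edge towards its marked end orients $\partial R$ coherently.
In $P_e$ the edge $e$ points towards $c$, so $f$ points away from $c$.
This gives the following rule.
\begin{itemize}
\item[(E)] The disc $\Delta_e(s)$ enters $R$ through $e$ and leaves through the last edge of the path in $\partial R$ from $c$ to $c'$ which begins with $f$.
\end{itemize}
In particular it leaves through $f$ if and only if $\alpha_R(s)$ runs along $f$.

\section{Proofs of the main results} \label{proofs}

\subsection{Normalising a random plane}
For a polyhedron $P$, the set $\Pi\cap P$ is a compact surface.
Let $n(P,\Pi)$ be the number of points in which $\Pi$ meets the axes of $P$, and put
$$K(P,\Pi)=\chi(\Pi\cap P)-\tfrac14\, n(P,\Pi).$$

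\begin{Lemma}\label{gauss bonnet}
$K$ is integrable and $\dens K=-\vol(L)/\pi$.
\end{Lemma}
\begin{proof}
A plane which misses $Q_v\times\{h\}$ either misses $Q_v\times(h,\infty)$ or meets it in a graph over $Q_v$.
Such a graph is a disc meeting four axes, and contributes $0$ to $K$.
So $K(P,\Pi)$, which is bounded, vanishes unless $\Pi$ meets $P^h$.
Hence it is integrable.

By the Gauss--Bonnet theorem,
$$2\pi K(P,\Pi)=-\area(\Pi\cap P)+\sum_x\kappa(x,P).$$
Here $x$ runs over the points where $\Pi$ meets a side of a triangle in $\partial P$.
If $\phi$ is the interior angle of $\Pi\cap P$ at $x$, then $\kappa(x,P)=\pi/2-\phi$ for $x$ on an axis and $\kappa(x,P)=\pi-\phi$ otherwise.
The area term has density $2\vol(L)$ by \eqref{crofton}.
For each $x$, the sum of $\kappa(x,P)$ over the four or two polyhedra containing $x$ is $0$.
So by mass transport, the terms with $x\in P^h$ have total density $0$.

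It remains to consider the terms with $x\in Q_v\times(h,\infty)$.
Their sum is bounded independently of $h$.
If $\Pi$ misses $Q_v\times\{h\}$, it equals the area of $\Pi\cap(Q_v\times(h,\infty))$.
As $h\to\infty$, both the diameter of $Q_v\times\{h\}$ and the volume of $Q_v\times(h,\infty)$ tend to $0$.
Hence the integral of these terms tends to $0$.
\end{proof}

\begin{Prop}\label{normal}
There is a measurable, $\Gamma$-equivariant assignment of a normal pattern to almost every plane $\Pi$, with the following properties.
\begin{enumerate}
\item The saddles on an axis $\varepsilon$ are points of $\Pi\cap\varepsilon$.
Their number is odd if $\Pi$ separates the endpoints of $\varepsilon$.
\item For each polyhedron $P$, and all $\Pi$ outside a set of finite measure, the discs in $P$ are given by the boundary curves of $\Pi\cap P$.
\item Summing over the discs in a polyhedron,
$$\dens\sum_\Delta(|\Delta|-4)\leq\frac4\pi\vol(L).$$
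\end{enumerate}
\end{Prop}
\begin{proof}
The two checkerboard surfaces meet $\Pi$ in two families of curves, crossing at points that we call saddles.
Label each saddle by its axis.
Label each arc between saddles, and each closed curve without saddles, by its face.
Label each complementary piece by its polyhedron, and let $F(P)$ be the closure of the union of the pieces labelled $P$.
We shall change this labelled picture on $\Pi$.
At each stage we define $K(P,\Pi)$ as above, using $F(P)$ and the remaining saddles.

Suppose that both ends of an arc $\alpha$ are labelled by the same axis $\varepsilon$.
These ends are distinct saddles, since the four faces at an axis are distinct.
Let $P_1,P_2,P_3,P_4$ be the polyhedra around $\varepsilon$ in cyclic order, with $\alpha$ between $F(P_1)$ and $F(P_2)$.
Cut the two curves transverse to $\alpha$ at its ends, and reconnect them by two parallel copies of $\alpha$, one on each side.
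Label the new strip next to $F(P_1)$ by $P_4$, the new strip next to $F(P_2)$ by $P_3$, and $\alpha$ by the face at $\varepsilon$ between $P_3$ and $P_4$.
This \textit{move} is the effect of pushing $\alpha$ across $\varepsilon$ by a homotopy.
It deletes two saddles, keeps the topology of $F(P_1)$ and $F(P_2)$, and adds a band to each of $F(P_3)$ and $F(P_4)$.
So it changes the four values of $K$ by $\frac12,\frac12,-\frac12,-\frac12$.

List the pairs $(c,R)$, with $R$ a region at the crossing $c$, and repeat the list periodically.
At step $j$ take the $j$-th pair, and make the move on every arc over $R$ with both ends over $c$.
These arcs are disjoint, and we make the moves in disjoint neighbourhoods of radius less than $2^{-j}$.
No saddle is ever created, so each polyhedron takes part in finitely many moves.
Also $F(P)$ stays within distance $1$ of $\Pi\cap P$.
Therefore the picture stabilises on compact sets.
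In the limit no arc has both ends on one axis, so the saddles and arcs form a normal pattern.
The construction is equivariant.
It is measurable, since the combinatorics at a polyhedron after $j$ steps depends only on how $\Pi$ meets finitely many triangles.
Saddles on an axis are deleted in pairs, so (1) holds.

A move at $\varepsilon$ occurs only if $\Pi$ meets $\varepsilon$ twice.
In that case $\Pi$ meets the compact middle part of $\varepsilon$, or it contains a segment joining the two geodesic rays at the ends of $\varepsilon$.
The rays have different endpoints, so all such segments meet a fixed compact set.
Thus the number of moves at $\varepsilon$ is bounded, and is zero outside a set of finite measure.
The planes meeting $P^h$ also have finite measure, and (2) follows.
Moreover mass transport applies to the changes in $K$, so in the limit we still have $\dens K=-\vol(L)/\pi$.

Finally we account for the closed curves without saddles.
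They have finite density, since this is true at the start and a move creates at most three.
Let each of them send mass $1$ from the piece just inside it to the piece just outside it.
Let $T(P,\Pi)$ be the net mass received by $F(P)$, so that $\dens T=0$.
Consider a component of $F(P)$ having $m$ boundary curves with saddles and $m'$ without.
It is a compact planar surface with Euler characteristic $2-m-m'$.
If its outer boundary curve has saddles, then $m\geq1$, and adding the net mass received gives $2-m\leq m$.
Otherwise adding it gives $-m\leq m$.
The boundary curves with saddles are the discs of the pattern, so
$$K(P,\Pi)+T(P,\Pi)\leq\sum_\Delta\Big(1-\frac{|\Delta|}4\Big).$$
Taking densities gives (3).
\end{proof}

From now on, saddles and discs are those of Proposition \ref{normal}.
A \textit{corner} is a pair consisting of a saddle and one of its four discs.
It is \textit{curved} if the disc is not a square.
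Since $k\leq3(k-4)$ for $k\geq6$, part (3) and mass transport give
\begin{equation}\label{corners}
\dens(\text{number of curved corners on an axis})\leq\frac{12}\pi\vol(L).
\end{equation}

\subsection{Flat saddles}
This subsection applies to any normal pattern.

\begin{Def}
Let $s$ be a saddle on an axis $\varepsilon$ over $c$.
If $\Delta_e(s)$ is a vertex square at $c$, then by (P3) it contains a saddle on $\mu\varepsilon$, which we call a \textit{neighbour} of $s$.
This relation is symmetric, and its connected components are called \textit{chains}.
\end{Def}

Let $e,f$ be the edges of a region $R$ at $c$.
If $\Delta_e(s)$ and $\Delta_f(s)$ are both vertex squares at $c$, then $R$ is a bigon by (E).
Since bigons are not adjacent, a saddle has $j\leq2$ neighbours.
We count it as $2-j$ \textit{ends} of its chain.

\begin{Def}
A \textit{bypass} for two opposite regions at $c$ is a region which is adjacent to both of them and does not meet $c$.
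\end{Def}

At most one of the two pairs of opposite regions at $c$ has a bypass.
Otherwise there would be two closed curves on the sphere, each passing through $c$, a pair of opposite regions and its bypass, which cross only at $c$.

\begin{Lemma}\label{two squares}
Let $s$ be a flat saddle over $c$, and let $R$ be a region with edges $e,f$ at $c$.
Let $R'$ and $R''$ be the regions across $e$ and $f$, and let $e'$ be the other edge of $R'$ at $c$.
\begin{enumerate}
\item If $\alpha_R(s)$ is long, then the region opposite to $R$ is the same in the squares $\Delta_e(s)$ and $\Delta_f(s)$.
\item Suppose $R',R''$ have no bypass.
If $\alpha_R(s)$ does not run along $e$, then $\alpha_{R'}(s)$ runs along $e'$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) By (E), the two squares use four different edges of $R$, and these alternate around $\partial R$.
As $4$-cycles in the dual graph they cross at the vertex $R$, so they share another vertex.
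The regions across the four edges are all different.
Hence the shared vertex is opposite to $R$ in both.

(2) Let $G$ be the region opposite to $R$ in $\Delta_e(s)$.
It is adjacent to $R'$.
It is also adjacent to $R''$.
This follows from (1) if $\alpha_R(s)$ is long, and if $\alpha_R(s)$ runs along $f$ then $\Delta_e(s)$ itself passes through $R''$.
As there is no bypass, $G$ is the fourth region at $c$.
So $\Delta_e(s)$ leaves $R'$ through $e'$, and (E) applies.
\end{proof}

In each twist region $\tau$ choose a crossing $c_\tau$ at one end.
Name the regions at $c_\tau$ in cyclic order $N,E,S,W$, and the edges between them $ne,se,sw,nw$.
We can do this so that \textit{$N,E,S$ are not bigons and $W,E$ have no bypass}.
This is clear if $\tau$ is a single crossing.
Otherwise take $W$ to be the bigon.
The region opposite to $W$ at its other crossing is adjacent to $N$ and $S$, and it is not $E$ because $N$ is not a bigon.
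So it is a bypass for $N,S$, and $W,E$ have none.

\begin{Lemma}\label{flat}
A flat saddle $s$ over $c_\tau$ either has two neighbours, or is \emph{special} in the following sense.
The region $W$ is a bigon and, after exchanging north and south if necessary, $\alpha_N(s)$ and $\alpha_E(s)$ run along $ne$ and $\alpha_S(s)$ is long.
\end{Lemma}
\begin{proof}
We use Lemma \ref{two squares}(2) with $R=N$ and $R=S$.
If $\alpha_N$ does not run along $ne$, then $\alpha_E$ runs along $se$.
If $\alpha_S$ does not run along $se$, then $\alpha_E$ runs along $ne$.
These cannot both happen, as $E$ is not a bigon.
So by symmetry assume that $\alpha_N$ runs along $ne$.
Then it does not run along $nw$, so $\alpha_W$ runs along $sw$.
By (E), $\Delta_{nw}$ is a vertex square at $c_\tau$.

If $\alpha_S$ runs along $sw$, then $\alpha_E$ runs along $ne$, and $\Delta_{se}$ is a vertex square at $c_\tau$.
If $\alpha_S$ runs along $se$, then $\alpha_W$ runs along $nw$, and $\Delta_{sw}$ is a vertex square at $c_\tau$.
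If $\alpha_S$ is long, then $\alpha_E$ runs along $ne$ and $\alpha_W$ runs along $nw$ as well as $sw$.
So $s$ is special.
\end{proof}

For a special saddle $s$, let $s^*$ be the saddle at the other end of $\alpha_E(s)$.

\begin{Def}
A twist region $\tau$ with at least two crossings is \textit{exceptional} if one of its side regions has exactly one crossing outside $\tau$, and this crossing belongs to a twist region $\tau^*$ with at least two crossings.
We call $\tau^*$ a \textit{partner} of $\tau$.
\end{Def}

\begin{Lemma}\label{special}
Suppose that $D$ is twist-reduced, and let $s$ be a special saddle over $c_\tau$.
\begin{enumerate}
\item The saddle $s^*$ has a neighbour, and it arises in this way from at most two special saddles.
\item If $s^*$ is flat, then $\tau$ is exceptional.
\end{enumerate}
\end{Lemma}
\begin{proof}
The saddle $s^*$ lies over the other end $c^*$ of $ne$.
Name the regions at $c^*$ in cyclic order $N,E,V,U$.
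Let $f_1=ne$, $f_2$, $f_3$, $f_4$ be the edges between $N$ and $E$, $E$ and $V$, $V$ and $U$, $U$ and $N$ respectively.
Write $\beta_R=\alpha_R(s^*)$.
Then $\beta_E=\alpha_E(s)$ runs along $f_1$.
By (E), $\Delta_{f_2}(s^*)=\Delta_{ne}(s)$ crosses $f_2,f_1,f_4$, so it is a vertex square at $c^*$.
Also $\Delta_{f_1}(s^*)=\Delta_{se}(s)$.

We claim that $\beta_N$ is long.
The square $\Delta_{se}(s)$ passes through $S,E,N$ and a fourth region $G$.
The square $\Delta_{sw}(s)$ passes through $S,W,N$ and a fourth region $G'$.
Since $\alpha_S(s)$ is long, (E) shows that $E,G',G,W$ are different, and that they occur in this order along $\partial S$ starting with $se$.
They are all adjacent to $N$.
By planarity they occur in the same order along $\partial N$ starting with $ne$.
So $G$ is neither $W$ nor the region $U$ which immediately follows $E$.
If $\beta_N$ ran along $f_1$ or $f_4$, then $\Delta_{f_1}(s^*)$ would pass from $N$ into $W$ or $U$ respectively.
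This proves the claim.

(1) We have seen that $s^*$ lies in a vertex square at $c^*$.
A special saddle giving $s^*$ is the other end of an arc at $s^*$ which belongs to such a square and does not lie over a bigon.
The two discs containing the long arc $\beta_N$ are not vertex squares at $c^*$.
If both of the other discs are, then $V$ is a bigon.
So there are at most two such arcs.

(2) Suppose that $s^*$ is flat.
By Lemma \ref{two squares}(1), the region opposite to $N$ in $\Delta_{f_4}(s^*)$ is $S$.
So $S$ is adjacent to $U$ as well as to $E$.
We have $S\neq V$, since otherwise $se=f_2$ and $E$ is a bigon.
Thus $S$ is a bypass for $E,U$ at $c^*$, and therefore $N,V$ have none.
Note that $U$ is not a bigon, being adjacent to $N$, $V$ and $S$.

Now apply Lemma \ref{two squares}(2) at $s^*$, with $R=U$ and $R=E$.
Since $\beta_N$ does not run along $f_1$, the arc $\beta_U$ runs along $f_4$.
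So $\beta_U$ does not run along $f_3$, and $\beta_V$ runs along $f_2$.
Since $\beta_E$ does not run along $f_2$, the arc $\beta_V$ also runs along $f_3$.
Hence $V$ is a bigon.

Let $c'$ be the other end of $f_4$.
By (E), the square $\Delta_{f_4}(s^*)$ passes from $U$ into $S$ through the other edge of $U$ at $c'$.
So $N$ and $S$ are opposite at $c'$, and $c'\neq c_\tau$ because $N$ is not a bigon.
The closed curve through $c_\tau,N,c',S$ bounds a string of bigons on one side.
This is not the side containing $E$.
Therefore every crossing of $N$ other than $c^*$ lies in $\tau$, while $c^*$ does not because $V\neq S$.
So $\tau$ is exceptional.
\end{proof}

Exceptional twist regions can be compared directly with their partners.

\begin{Lemma}\label{partner}
A twist region is a partner of at most two exceptional twist regions.
If $\tau^*$ is a partner of $\tau$ and $\ell(\tau)\geq\log4$, then $\ell(\tau^*)\geq2\ell(\tau)$ and $\tau^*$ is not exceptional.
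\end{Lemma}
\begin{proof}
Let $N$ be the side region of $\tau$ in the definition.
It meets only one crossing of $\tau^*$, so it is one of the two end regions of $\tau^*$.
Its other crossings determine $\tau$.
This proves the first statement.

Suppose $\tau$ has $k\geq2$ crossings.
A face over $N$ has ideal vertices $p_0,\dots,p_k$, where consecutive ones are joined by axes over $\tau$, and $p_k$ is joined to $p_0$ by an axis over $\tau^*$.
The two axes of a face over a bigon have the same endpoints.
With (P3), this gives $p_{j+1}=\mu_{p_j}^{\pm1}p_{j-1}$ for $0<j<k$; compare the edge labels in \cite[Section 3]{TT}.
Choose $\xi_j\in\mathbb{C}^2$ so that $\mu_{p_j}^{\pm1}$ is represented by $\xi\mapsto\xi\pm\det(\xi_j,\xi)\xi_j$.
For $p_i\neq p_j$, the distance between $H_{p_i}$ and $H_{p_j}$ is $2\log|\det(\xi_i,\xi_j)|$.
Up to a factor of modulus $1$,
$$\xi_{j+1}=\xi_{j-1}\pm\det(\xi_j,\xi_{j-1})\xi_j.$$
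Put $\lambda=e^{\ell(\tau)/2}\geq2$ and $d_j=|\det(\xi_0,\xi_j)|$.
Then $d_0=0$, $d_1=\lambda$ and $d_{j+1}\geq\lambda d_j-d_{j-1}$.
So $d_j$ is increasing and $d_k\geq d_2\geq\lambda^2$.
That is, $\ell(\tau^*)\geq2\ell(\tau)$.

Each side region of $\tau^*$ shares an edge with $N$, and so meets a crossing of $\tau$.
If $\tau^*$ were exceptional, its partner would therefore be $\tau$.
This would give $\ell(\tau)\geq2\ell(\tau^*)\geq4\ell(\tau)$, which is impossible.
\end{proof}

\subsection{The total length of crossing arcs}
Let $\varepsilon$ be an axis over $c$, and suppose $\ell=\ell(c)>\log4$.
Let $p$ be its endpoint on the overstrand and $q$ its other endpoint.
Choose coordinates with $p=\infty$, $q=0$ and $\mu_p^{\pm1}(z)=z\pm1$.
Then $\mu_q(z)=z/(1+\rho z)$ with $|\rho|=e^\ell$.

\begin{Def}
A plane $\Pi$ is \textit{good} for $\varepsilon$ if its boundary circle lies in the annulus $2e^{-\ell}<|z|<1/2$ and surrounds $0$.
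\end{Def}

Put $a=2+\log4$.

\begin{Lemma}\label{good}
The planes which are good for $\varepsilon$ have measure at least $\ell-a$.
For such a plane $\Pi$, there is a saddle on $\varepsilon$.
Its chain is a finite path, and no other saddle of this chain lies on an axis for which $\Pi$ is good.
\end{Lemma}
\begin{proof}
With $r_1=2e^{-\ell}$ and $r_2=1/2$, the measure is
$$\int_{r_1}^{r_2}\frac{\min(r-r_1,r_2-r)^2}{r^3}\,dr=\log\frac{r_2}{r_1}-2\,\frac{r_2-r_1}{r_2+r_1}\geq\ell-a.$$
A good plane separates $p$ from $q$, so there is a saddle on $\varepsilon$.

Consider the sets
$$A=\{|\operatorname{Re}z|\geq1/2\}\cup\{\infty\},\qquad B=\{|\operatorname{Re}(1/(\rho z))|\geq1/2\}\cup\{0\}.$$
They lie on different sides of the annulus.
Nontrivial powers of $\mu_p$ take $B$ into $A$, and nontrivial powers of $\mu_q$ take $A$ into $B$.
By induction on length, for each nonempty reduced word $w$ in $\mu_p,\mu_q$, the endpoints of $w\varepsilon$ both lie in $A$ or both lie in $B$.
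So $\Pi$ is not good for $w\varepsilon$, and $\mu_p,\mu_q$ generate a free group.

The axes are locally finite, and each lies within a fixed distance of the geodesic with the same endpoints.
So in the ball model, only finitely many have Euclidean diameter greater than a given positive number.
The closure of $\Pi$ has positive distance from $A\cup B$.
Hence $\Pi$ meets only finitely many of the axes $w\varepsilon$.
By (P3), a chain through a saddle on $\varepsilon$ follows a path without backtracking in the Cayley graph of the free group.
The lemma now follows from Proposition \ref{normal}(1).
\end{proof}

\begin{Th}\label{main}
Let $L$ be a hyperbolic link with a reduced, twist-reduced alternating diagram $D$.
Then, summing over the twist regions of $D$,
\begin{equation}\label{main inequality}
\sum_\tau\max\big(\ell(\tau)-2-\log4,\,0\big)\leq\frac{36}\pi\vol(L).
\end{equation}
In particular,
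$$\sum_\tau\ell(\tau)\leq17\vol(L)\qquad\text{and}\qquad\sum_\tau\ell(\tau)<120\tw(D).$$
\end{Th}
\begin{proof}
Write $m(\tau)=\max(\ell(\tau)-a,0)$.
Let $\tau$ be a twist region which is not exceptional and has $m(\tau)>0$.
Whenever $\Pi$ is good for an axis $\varepsilon$ over $c_\tau$, take the first saddle on $\varepsilon$ counted from the overstrand, and send mass $1/2$ to each of the two ends of its chain.
By Lemma \ref{good}, the mass sent has density at least $m(\tau)$, and no chain is used twice.
By Lemma \ref{flat}, an end which is flat is special.
Let each special saddle $s$ pass its mass on to $s^*$, which is not flat by Lemma \ref{special}(2).

Do this for all such $\tau$ at once.
All the mass arrives at saddles which are not flat.
By Lemma \ref{special}(1), a saddle with no neighbour receives at most $1$, and any other saddle receives at most $\frac12+2\cdot\frac12$.
Each of these saddles has a curved corner.
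So mass transport and \eqref{corners} give
$$\sum_{\tau\text{ not exceptional}}m(\tau)\leq\frac32\cdot\frac{12}\pi\vol(L)=\frac{18}\pi\vol(L).$$
If $\tau$ is exceptional and $m(\tau)>0$, then by Lemma \ref{partner} it has a partner $\tau^*$ which is not exceptional, with $m(\tau)\leq m(\tau^*)/2$.
Each $\tau^*$ is used at most twice.
So the exceptional twist regions also contribute at most $\frac{18}\pi\vol(L)$, and \eqref{main inequality} follows.

Let $v_3=1.0149\ldots$ and $v_8=3.6638\ldots$ be the volumes of the regular ideal tetrahedron and octahedron.
By \cite{LackenbyVol}, its appendix by Agol and D.~Thurston, and \cite{AST},
\begin{equation}\label{volume}
\frac{v_8}2(\tw(D)-2)\leq\vol(L)\leq10v_3(\tw(D)-1).
\end{equation}
Also $\vol(L)\geq2v_3$ by \cite{CM}.
Hence $\tw(D)\leq1.54\vol(L)$ and $\vol(L)<10.15\tw(D)$.
By \eqref{main inequality} we have $\sum\ell(\tau)\leq11.46\vol(L)+3.39\tw(D)$, and both remaining inequalities follow.
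\end{proof}

\begin{Rem}
It follows that for each $t>0$, the proportion of twist regions whose crossing arcs are longer than $t$ is less than $120/t$, in every such diagram.
We have not tried to optimise the constants.
\end{Rem}

\subsection{Right-angled checkerboard polyhedra}
Suppose the checkerboard polyhedron of $D$ has the combinatorial type of a right-angled ideal hyperbolic polyhedron.
Then $D$ has no bigons, and every $4$-cycle in the dual graph surrounds a single crossing \cite{Rivin}.
So every square is a vertex square, and we can count curved corners exactly.

\begin{Th}\label{right}
Let $L$ be a hyperbolic link with a reduced alternating diagram $D$ of $n$ crossings, whose checkerboard polyhedron has the combinatorial type of a right-angled ideal hyperbolic polyhedron.
Then, summing over all crossings,
$$\sum_c\ell(c)\leq\frac3\pi\vol(L)<3.5\,n.$$
\end{Th}
\begin{proof}
For a parabolic fixed point $p$, choose a geodesic ray from $\partial H_p$ to $p$.
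Let $\theta_p(\Pi)$ be $1$ if $\Pi$ meets the ray and $0$ otherwise.
A plane which meets exactly one of two such rays meets the segment between their starting points, and a reflection exchanges the rays.
So changing the ray changes $\theta_p$ by an integrable function with integral $0$.

We first show that curved corners have twice the density of ends of chains.
For an ideal vertex $v$ of a polyhedron $P$, let $y(P,v)$ be the number of vertex squares at $v$ in $P$.
By Proposition \ref{normal}(2) and the first paragraph of the proof of Lemma \ref{gauss bonnet}, $y(P,v)=\theta_v$ outside a set of finite measure.
So $\bar y(P,v)=\int(y(P,v)-\theta_v)\,d\Pi$ is well defined and $\Gamma$-invariant.

Let $\varepsilon$ be an axis over $c$ with endpoints $p,q$, carrying $x$ saddles.
In $P_e$, let $v_e$ be its marked end and $v_e'$ its other end.
Put $y=\sum_e y(P_e,v_e)$ and $y'=\sum_e y(P_e,v_e')$.
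Then $\varepsilon$ carries $2x-y$ ends of chains, and
$$4x-y-y'=2(2x-y)+(y-y')$$
curved corners.
Each of the lists $(v_e)$ and $(v_e')$ contains $p$ twice and $q$ twice.
So
$$\int(y-y')\,d\Pi=\sum_e\big(\bar y(P_e,v_e)-\bar y(P_e,v_e')\big).$$
Every vertex of a polyhedron is the marked end of two edges and the unmarked end of two.
Hence these integrals add up to $0$ over all crossings, as required.

Next we show that the ends of chains over $c$ have density at least $2\ell(c)$.
Say that an axis is \textit{cut} if $\Pi$ separates its endpoints.
Let $d(\varepsilon)$ be the number of cut axes among $\mu_p^{\pm1}\varepsilon$ and $\mu_q^{\pm1}\varepsilon$.
As there are no bigons, two vertex squares at $c$ through one saddle lie in opposite polyhedra.
So a chain lies on consecutive axes of a sequence $\mu^j\varepsilon$, $j\in\mathbb{Z}$, where $\mu$ is a meridian at one end of $\varepsilon$.
Put that end at $\infty$.
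The hemisphere $\Pi$ meets finitely many axes of the sequence, so the chain is a finite path.
Since a disc is convex, the cut axes of the sequence are consecutive.
Therefore the sum of $\max(2-d,0)$ over them is at most $2$.
Let each cut axis send the mass $\max(2-d,0)$ to the chain of its first saddle, shared equally between the two ends.
Each end receives at most $1$.
So the ends over $c$ have density at least
$$I=\int\sigma(p,q)\,(2-d(\varepsilon))\,d\Pi,$$
where $\sigma(p,q)$ is $1$ if $\Pi$ separates $p$ from $q$ and $0$ otherwise.

The integral of $\sigma(p,q)-\theta_p-\theta_q$ is the distance from $H_p$ to $H_q$.
For $q'=\mu_p^{\pm1}q$ we have
$$2\,\sigma(p,q)\,\sigma(p,q')=\sigma(p,q)+\sigma(p,q')-\sigma(q,q').$$
With $H_p$ at height $1$, the horoballs $H_q$ and $H_{q'}$ have diameter $e^{-\ell(c)}$, and $|q-q'|=1$.
So the distance between them is $2\ell(c)$.
Hence $\sigma(p,q)\sigma(p,q')-\theta_p$ has integral $0$.
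The same holds with $p$ and $q$ exchanged.
Thus $I=2\int(\sigma(p,q)-\theta_p-\theta_q)\,d\Pi=2\ell(c)$.

Together with \eqref{corners}, the two steps give $4\sum_c\ell(c)\leq\frac{12}\pi\vol(L)$.
Finally $\vol(L)\leq v_8n$ by D.~Thurston's octahedral decomposition (see \cite{FKP}), and $3v_8/\pi<3.5$.
\end{proof}

\begin{Rem}
For the Borromean rings, the first of the three links in \cite{Gan}, all six crossing arcs have length $\log2$ and the volume is $2v_8$.
The first inequality of Theorem \ref{right} then reads $4.15\ldots\leq6.99\ldots$.
So the constant $3/\pi$ is within a factor $1.7$ of the best possible.
\end{Rem}

\subsection{Alternating knots}
For knots, the total length of the crossing arcs determines the volume up to a bounded factor.

\begin{Cor}\label{knots}
Let $L$ be a hyperbolic alternating knot other than $4_1$ and $5_2$, with a reduced, twist-reduced alternating diagram.
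Then
$$\frac1{30}\vol(L)\leq\sum_\tau\ell(\tau)\leq17\vol(L).$$
\end{Cor}
\begin{proof}
Adams proves that the meridian of such a knot has length at least $2^{1/4}$ on the maximal cusp \cite{Adams}.
Hence $\ell(\tau)\geq\frac12\log2$ for every $\tau$.
The lower bound follows from \eqref{volume}, and the upper bound is Theorem \ref{main}.
\end{proof}

\begin{Rem}
Lackenby and Purcell prove that the cusp area of an alternating knot is bounded below by a linear function of the twist number, and observe that Thistlethwaite's conjecture would imply this \cite{LPcusp}.
The averaged bound is already enough.
By Theorem \ref{main}, more than half of the twist regions have $\ell(\tau)\leq240$.
Crossing arcs in different twist regions are not homotopic \cite[Proposition 7.12]{LPtwisted}, and $k$ distinct arcs of length at most $t$ force cusp area at least $k\sqrt3\,e^{-2t}$ \cite[Lemma 2.8]{LPcusp}.
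This gives another proof of their theorem, with a worse constant.
\end{Rem}

\end{document}
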